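# A short proof of the Ciraolo–Maggi theorem on boundaries with almost constant mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciraolo and Maggi proved that a compact boundary with almost constant mean curvature is quantitatively close to a finite family of almost tangent equal spheres, and is a graph over them away from the contact points. We give a short proof of their full theorem, with better exponents. It rests on one inequality for the distance function and on a dichotomy: two inscribed balls of almost maximal radius are either disjoint or almost equal.

## 1. Introduction

Let $n\ge2$. Throughout, $\Omega\subset\mathbb R^{n+1}$ is a bounded connected open set with $C^2$ boundary $M$, outer unit normal $\nu$ and perimeter $P(\Omega)=\mathcal H^n(M)$. The mean curvature $H$ is the sum of the principal curvatures $k_1,\dots,k_n$, so that $H=n$ for the unit ball $B$. We write $B(x,s)$ for open balls and $\operatorname{hd}$ for the Hausdorff distance. As in [CM], we scale $\Omega$ so that
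$$P(\Omega)=(n+1)|\Omega|,\qquad\text{and we set}\qquad \delta=\max_M\Big|\frac Hn-1\Big| .$$
The positive constants $C,c$ depend only on $n$, and $C_\gamma$ depends only on $n$ and $\gamma$. We shall refer to the following exterior density condition, with $\kappa\in(0,1)$:
$$|B(p,s)\setminus\Omega|\ge\kappa|B|s^{n+1}\qquad\text{for all }p\in M,\ 0<s<\kappa. \tag{1}$$

**Theorem A** (Ciraolo–Maggi [CM, Theorem 1.1]). *Let $L\ge1$ be an integer, $a\in(0,1]$ and $\alpha=\frac1{2(n+2)}$. Suppose that $P(\Omega)\le(L+1-a)P(B)$ and $\delta\le c(n,L,a)$. Then there is a union $G$ of $m\le L$ disjoint unit balls with the following properties, where $D=\operatorname{diam}\Omega$.*

1. *$|\Omega\triangle G|\le CL^2\delta^\alpha|\Omega|$ and $|P(\Omega)-mP(B)|\le CL^2\delta^\alpha P(\Omega)$.*
2. *$\max_{\partial G}\operatorname{dist}(\cdot,M)\le CL\delta^\alpha D$ and $\operatorname{hd}(M,\partial G)\le CL^{3/n}\delta^{\frac{\alpha}{4n^2(n+1)}}D$.*
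3. *There are an open subset $\Sigma$ of $\partial G$, whose complement consists of at most $CL$ spherical caps of diameter at most $C\delta^{\frac\alpha{4(n+1)}}$, and a function $\psi:\Sigma\to\mathbb R$, such that $\Gamma=(\mathrm{Id}+\psi\nu_G)(\Sigma)\subset M$ and*
$$\|\psi\|_{C^{1,\gamma}}\le C_\gamma\quad(0<\gamma<1),\qquad \|\psi\|_{C^0}\le CL\delta^\alpha D,$$
$$\|\nabla\psi\|_{C^0}\le CL^{2/n}\delta^{\frac\alpha{8n(n+1)}},\qquad \mathcal H^n(M\setminus\Gamma)\le CL^{4/n}\delta^{\frac\alpha{4n(n+1)}}P(\Omega).$$
4. *If $m\ge2$, each sphere of $\partial G$ is within distance $C\delta^{\frac\alpha{4(n+1)}}D$ of another one.*
5. *If (1) holds and $\delta\le c(n,L,\kappa)$, then $m=1$.*

### Previous work

The proof in [CM] studies the torsion function. It uses the identities of Reilly and Pohozaev, Talenti's estimate, a $P$-function gradient bound, Topping's inequality, varifold compactness and a mollification argument. Its main difficulty is to verify the area hypothesis of Allard's theorem, which is done by calibration on a carefully translated polyhedral partition of space.

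To my knowledge there are two other quantitative results that allow several balls; see also the survey in [GP, §1.1].

* Julin and Niinikoski [JN] use the Montiel–Ros argument [MR]. They obtain uniform closeness and a perimeter estimate, with exponent $(n+2)^{-3}$.
* Poggesi [P] uses the torsion function. He obtains volume, perimeter and one-sided Hausdorff estimates, with exponents at most $1/(2n+9)$.

These papers treat weaker deviations of $H$, of $L^n$ and $L^1$ type, which we do not consider. Neither reaches the exponent $\alpha$ or contains the graph statement of Theorem A.

### What is new

We prove the following stronger statement. It improves every exponent of $\delta$ in Theorem A. For example, the Hausdorff exponent goes from $\frac1{8n^2(n+1)(n+2)}$ to $\frac1{2n+1}$. We do not claim that the new exponents are sharp.

**Theorem B.** *There are $C_0,c_0>0$, depending only on $n$, with the following property. Suppose that $L\ge1$, $P(\Omega)\le(L+1)P(B)$ and*
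$$0<\eta:=C_0L\,(L\delta)^{\frac1{2n+1}}\le c_0 .$$
*Then there are disjoint balls $B(z_1,1),\dots,B(z_m,1)$, with union $G$, such that:*

**(a)** *$\bigcup_jB(z_j,1-\eta)\subset\Omega\subset\overline\Omega\subset\bigcup_jB(z_j,1+\eta)$, and $\operatorname{hd}(M,\partial G)\le\eta$.*

**(b)** *$|\Omega\triangle G|\le C\eta|\Omega|$ and $|P(\Omega)-mP(B)|\le C\eta P(\Omega)$.*

**(c)** *If $m\ge2$, each sphere of $\partial G$ is within distance $2\eta$ of another one, and (1) can hold only if $\kappa\le C\eta^{1/2}$.*

**(d)** *There are an open subset $\Sigma$ of $\partial G$, whose complement consists of at most $Cm$ spherical caps of diameter at most $C\eta^{1/4}$, and $\psi\in C^2(\Sigma)$, such that $\Gamma=(\mathrm{Id}+\psi\nu_G)(\Sigma)\subset M$ and*
$$|\psi|\le\eta,\quad|\nabla\psi|\le C\eta^{1/2},\quad\|\psi\|_{C^{1,\gamma}}\le C_\gamma\ \ (0<\gamma<1),\quad\mathcal H^n(M\setminus\Gamma)\le C\eta^{1/2}P(\Omega).$$

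*Theorem B implies Theorem A.* If $\delta=0$, then $\Omega$ is a unit ball by Alexandrov's theorem. Let $0<\delta\le c(n,L,a)$. Since $\frac1{2n+1}>\alpha$, we may assume $\eta\le\delta^\alpha\le\min\{c_0,\frac12\}$. By (a), $D\ge1$ and $m(1-\eta)^{n+1}\le|\Omega|/|B|\le L+1-a$. Hence $m\le L$ for small $\delta$. Statements 1–5 now follow by inserting $\eta\le\delta^\alpha$ in (a)–(d). ∎

The simplification has two sources. First, the dichotomy of Lemma 4 shows that *any* maximal disjoint family of large inscribed balls approximates $\Omega$. Second, the inequality behind the dichotomy also bounds the local area of $M$ (Lemma 2), and this replaces the calibration argument. Of the tools of [CM] listed above, only Allard's theorem remains. It is needed only for (d).

### Standard results used

Besides the area formula and basic facts on superharmonic functions, we use three textbook results. In the first two, $M$ is any closed embedded $C^2$ hypersurface with $|H|\le2n$, and $p\in M$. We write $D_s$ for the ball of radius $s$ about $0$ in $\mathbb R^n$, and $[\,\cdot\,]_\gamma$ for Hölder seminorms.

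**(T1) Monotonicity** [S, §17]. $\mathcal H^n(M\cap B(p,s))\ge cs^n$ for $0<s\le1$.

**(T2) Allard's theorem** [A], [S, Theorem 24.2]. There is $\sigma=\sigma(n)\in(0,1)$ with the following property. Let $0<\rho\le\sigma$ and $\mathcal H^n(M\cap B(p,\rho))\le(1+\sigma)\omega_n\rho^n$, where $\omega_n=\mathcal H^n(D_1)$. Then, in suitable orthonormal coordinates centred at $p$, there is $u:D_{\sigma\rho}\to\mathbb R$ with
$$M\cap B(p,\sigma\rho)\subset\operatorname{graph}u\subset M\cap B(p,\rho),\qquad \sup|\nabla u|+\rho^{1/2}[\nabla u]_{1/2}\le C.$$

**(T3) Interior estimate** ([GT, Theorem 9.11] and Morrey's embedding). Let $w\in C^2(D_1)$ satisfy $|w|+|A^{ik}\partial_{ik}w|\le C$, where $(A^{ik})\ge c\,\mathrm{Id}$ and $\|A^{ik}\|_{C^{0,1/2}}\le C$. Then $\|w\|_{C^{1,\gamma}(D_{1/2})}\le C_\gamma$ for every $\gamma\in(0,1)$.

## 2. The distance function

Set
$$\varepsilon=\big(5(n+1)L\delta\big)^{\frac1{2n+1}},\qquad r=1-\varepsilon,\qquad R=\frac1{1-\delta}.$$
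We shall fix $C_0$ in Section 4, large enough that $\varepsilon\le\eta$, and we choose $c_0$ last. So we may assume that $\varepsilon$ and $\eta$ are smaller than any given dimensional constant. Since $P(\Omega)\le2L(n+1)|B|$, we have
$$\frac nR\le H\le2n,\qquad \frac12\le r<1<R\le1+\varepsilon,\qquad (R-1)P(\Omega)\le2\delta P(\Omega)<|B|\varepsilon^{2n+1}. \tag{2}$$

Define Lipschitz functions on $\mathbb R^{n+1}$, both vanishing outside $\Omega$, by
$$d(x)=\operatorname{dist}(x,\mathbb R^{n+1}\setminus\Omega),\qquad v=Rd-\tfrac12d^2 .$$

We use the normal coordinates of Heintze–Karcher [HK] and Montiel–Ros [MR]. For $p\in M$, let $\tau(p)>0$ be the largest $t$ such that $B(p-t\nu(p),t)\subset\Omega$. Comparison with this ball gives $k_i(p)\le1/\tau(p)$, and hence $\tau\le R$.

We have $d(p-t\nu(p))=t$ for $0<t\le\tau(p)$, and these *normal segments* cover $\Omega$. If $t<\tau(p)$, then $p$ is the only point of $M$ nearest to $p-t\nu(p)$. Also, $\tau$ is upper semicontinuous, so its graph is negligible in $M\times\mathbb R$. The area formula therefore gives
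$$\int_\Omega g=\int_M\int_0^{\tau(p)}g(p-t\nu(p))\,J(p,t)\,dt\,d\mathcal H^n(p),\qquad J=\prod_{i=1}^n(1-tk_i). \tag{3}$$

For $0<t<\tau(p)$, the function $k\mapsto k/(1-tk)$ is convex and increasing on $(-\infty,1/t)$. By Jensen's inequality and $H\ge n/R$,
$$-\partial_t\log J=\sum_i\frac{k_i}{1-tk_i}\ge\frac n{R-t}.$$
In other words,
$$J=(1-t/R)^n\,\theta,\qquad\text{where }\ \theta|_{t=0}=1,\quad\partial_t\theta\le0,\quad0<\theta\le1. \tag{4}$$

Part (i) of the next lemma is the classical Laplacian comparison for $d$, with the boundary term retained. Part (ii) is a version of an estimate in [JN].

**Lemma 1.** (i) *For every nonnegative $\varphi\in C^2(\mathbb R^{n+1})$,*
$$\int_\Omega\big((n+1)\varphi+v\Delta\varphi\big)\le R\int_M\varphi .$$
*In particular, $v+\frac12|x-z|^2$ is superharmonic in $\Omega$ for every $z$.*

(ii) $\displaystyle\int_M(1-\tau/R)^{n+1}\le\delta P(\Omega)$.

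*Proof.* (i) We have $\int_\Omega v\Delta\varphi=-\int_\Omega(R-d)\nabla d\cdot\nabla\varphi$, and $\nabla d(p-t\nu(p))=-\nu(p)$ almost everywhere. Put $f(p,t)=(1-t/R)^{n+1}\varphi(p-t\nu(p))\ge0$. By (3) and (4), the left side of (i) equals
$$-R\int_M\int_0^{\tau(p)}\theta\,\partial_tf\,dt\,d\mathcal H^n(p).$$
Since $-\theta\,\partial_tf\le-\partial_t(\theta f)$, this is at most $R\int_Mf(p,0)=R\int_M\varphi$. Taking $\varphi$ compactly supported in $\Omega$ gives $\Delta v\le-(n+1)$ in the sense of distributions.

(ii) By (3) and $\theta\le1$,
$$P(\Omega)=(n+1)|\Omega|\le R\int_M\big(1-(1-\tau/R)^{n+1}\big).$$
Now divide by $R$ and use $1/R=1-\delta$. ∎

Fix a radial function $\chi\in C_c^\infty(B(0,2))$, depending only on $n$, such that
$$0\le\chi\le1,\qquad\chi=1\text{ on }B,\qquad\int_{\mathbb R^n\times\{0\}}\chi\le(1+\sigma/2)\,\omega_n .$$
Write $\chi_{p,s}(x)=\chi((x-p)/s)$, so that $\int|\Delta\chi_{p,s}|\le Cs^{n-1}$.

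**Lemma 2** (the distance function controls the area). *For $p\in M$ and $\varepsilon\le s\le1$,*
$$\mathcal H^n(M\cap B(p,s))\le\int_{\mathbb R^{n+1}} d\,\Delta\chi_{p,s}+Cs^{n+1}.$$

*Proof.* Apply Lemma 1(i) to $1-\chi_{p,s}$ and use $(n+1)|\Omega|=P(\Omega)$. This gives
$$R\int_M\chi_{p,s}\le(R-1)P(\Omega)+(n+1)\int_\Omega\chi_{p,s}+\int_\Omega v\,\Delta\chi_{p,s}.$$
The first two terms on the right are at most $Cs^{n+1}$, by (2). On $B(p,2s)$ we have $d\le2s$, so $|v-d|\le\varepsilon d+d^2/2\le Cs^2$. Replacing $v$ by $d$ in the last term thus costs at most $Cs^{n+1}$. ∎

## 3. Large inscribed balls are disjoint or almost equal

We first show that the neck between two overlapping inscribed balls cannot be thin. We use a quadratic barrier, as in Hildebrandt's enclosure theorems [Hi].

**Lemma 3.** *Let $\lambda=1/(4n^2)$ and let $e$ be a unit vector. If $\Omega$ contains the origin and the two balls $B(\pm e/4,1/4)$, then $\Omega\supset B(0,\lambda/2)$.*

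*Proof.* Let $F=\overline{B(0,\lambda)}\setminus\Omega$, which we may assume to be nonempty. Every $x\in F$ satisfies $x\ne0$ and $|x\cdot e|\le2|x|^2$. Let $p$ be a minimum point on $F$ of the harmonic polynomial
$$Q(x)=|x|^2-(n+1)(x\cdot e)^2 .$$

Suppose that $|p|<\lambda$. Since $|\nabla Q(p)|\ge2|p|>0$, minimality forces $p\in M$ and $\nabla Q(p)=|\nabla Q(p)|\,\nu(p)$. As $\nabla Q(p)\cdot e=-2n\,p\cdot e$, we get $|\nu(p)\cdot e|\le2n|p|\le1/(2n)$. Hence, at $p$,
$$0\le\Delta_MQ=\Delta Q-\nabla^2Q(\nu,\nu)-H\,\nabla Q\cdot\nu\le-2+2(n+1)(\nu\cdot e)^2<0,$$
a contradiction.

So $|p|=\lambda$, and every $x\in F$ satisfies
$$|x|^2\ge Q(x)\ge Q(p)\ge\lambda^2-4(n+1)\lambda^4\ge\lambda^2/4.\qquad∎$$

Let $K=\{d\ge r\}$ be the set of centres of the balls of radius $r$ contained in $\Omega$. The next proof quantifies the maximum principle argument for rigidity of the inscribed radius (cf. Kasue [K]).

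**Lemma 4** (dichotomy). *If $z,z'\in K$, then either $|z-z'|\ge2r$ or $|z-z'|\le C\varepsilon$.*

*Proof.* Suppose that $|z-z'|<2r$. Translate so that $z=be$ and $z'=-be$, with $|e|=1$ and $0\le b<r$. Then $0\in\Omega$. Since $r\ge1/2$, we also have $B(\pm e/4,1/4)\subset B(\pm be,r)\subset\Omega$. By Lemma 3, $B(0,\lambda/2)\subset\Omega$.

By Lemma 1, the continuous function
$$h_z(x)=v(x)+\tfrac12\big(|x-z|^2-r^2\big)$$
is superharmonic in $\Omega$. It is nonnegative on $M$, and hence in $\Omega$. Since $v\le R^2/2$, we have $h_z(z)\le(R^2-r^2)/2\le2\varepsilon$. The mean value inequality gives $\int_{B(z,r)}h_z\le C\varepsilon$.

Let $W=B(0,\lambda/6)$. Since $|W\cap B(z,r)|\ge|W\cap B(e/4,1/4)|\ge c$, some $y\in W$ has $h_z(y)\le C\varepsilon$. Now $W\subset B(y,\lambda/3)\subset\Omega$, so the mean value inequality at $y$ gives $\int_Wh_z\le C\varepsilon$.

The same bound holds for $h_{z'}$. But $h_{z'}-h_z=2b\,x\cdot e$, and so
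$$cb\le\int_W|h_{z'}-h_z|\le\int_W(h_{z'}+h_z)\le C\varepsilon.\qquad∎$$

## 4. The balls: proof of (a), (b) and (c)

Let $T=\{p\in M:\tau(p)<r\}$. On $T$ we have $1-\tau/R\ge\varepsilon$. By Lemma 1(ii) and (2),
$$\mathcal H^n(T)\le\delta\varepsilon^{-n-1}P(\Omega)<\tfrac12|B|\varepsilon^n. \tag{5}$$
Since $\delta<\varepsilon^{n+1}$, we have $T\ne M$, and so $K\ne\emptyset$.

Choose a maximal family of disjoint balls $B(x_1,r),\dots,B(x_m,r)$ contained in $\Omega$. Then $1\le m\le C|\Omega|\le CL$. By maximality and Lemma 4, every point of $K$ is within $C\varepsilon$ of some $x_j$. Put
$$d_0(x)=\max_j\,(r-|x-x_j|)_+ .$$

**Lemma 5.** *We have $d_0\le d\le d_0+C\varepsilon$ on $\mathbb R^{n+1}$, and $\overline\Omega\subset\bigcup_jB(x_j,1+C\varepsilon)$.*

*Proof.* Clearly $d_0\le d$. For the upper bound we may assume $d(x)\ge\varepsilon$, so that $B(x,\varepsilon)\subset\Omega$. By (3), (5) and $J\le1$, the normal segments issuing from $T$ cover a part of this ball of volume at most $2\varepsilon\mathcal H^n(T)<|B(x,\varepsilon)|$.

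So some $y\in B(x,\varepsilon)$ lies on the normal segment of a point $p\notin T$. The endpoint $z=p-\tau(p)\nu(p)$ belongs to $K$, and
$$d(x)+|x-z|\le d(y)+|y-z|+2\varepsilon=\tau(p)+2\varepsilon\le r+4\varepsilon .$$
Since $z$ is within $C\varepsilon$ of some $x_j$, we obtain $d(x)\le d_0(x)+C\varepsilon$.

Next let $p\in M$ and $s=\Lambda\varepsilon\le1$, with $\Lambda\ge1$. If $B(p,2s)$ misses every $B(x_j,r)$, then $d\le C\varepsilon$ on it. By (T1) and Lemma 2,
$$cs^n\le C\varepsilon s^{n-1}+Cs^{n+1},\qquad\text{that is,}\qquad c\le C/\Lambda+C\Lambda\varepsilon .$$
This is false if $\Lambda=\Lambda(n)$ is large and $\varepsilon$ is small. Hence $M\subset\bigcup_jB(x_j,1+C\varepsilon)$. Finally, a point of $\Omega$ outside all the $B(x_j,r)$ has $d\le C\varepsilon$, so it is within $C\varepsilon$ of $M$. ∎

**Proof of (a).** The connected set $\Omega$ is covered by $m$ balls of radius $2$, so $\operatorname{diam}\Omega\le4m\le CL$. Put the origin at $x_1$ and set
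$$z_j=x_j/r,\qquad G=\bigcup_jB(z_j,1),\qquad S_j=\partial B(z_j,1).$$
These unit balls are disjoint, and $|z_j-x_j|\le CL\varepsilon$.

If $x\in S_j$, then $rx\in\partial B(x_j,r)\subset\overline\Omega$ and $d_0(rx)=0$. By Lemma 5,
$$\operatorname{dist}(x,M)\le|x-rx|+d(rx)\le CL\varepsilon. \tag{6}$$

We now fix $C_0$ so that $\eta$ is a sufficiently large dimensional multiple of $L\varepsilon$. Then Lemma 5 gives the inclusions in (a), and also
$$\Big|d(x)-\max_j\,(1-|x-z_j|)_+\Big|\le\eta\qquad\text{for all }x\in\mathbb R^{n+1}. \tag{7}$$
The inclusions show that every point of $M$ is within $\eta$ of $\partial G$. By (6), every point of $\partial G$ is within $\eta$ of $M$. ∎

**Proof of (b).** By (a), $|\Omega\triangle G|\le Cm\eta\le C\eta|\Omega|$. Moreover, $P(\Omega)-mP(B)=(n+1)(|\Omega|-|G|)$. ∎

From now on we write $\rho=\eta^{1/2}$.

**Proof of (c).** Let $m\ge2$. Since $\Omega$ is connected, (a) shows that each $B(z_j,1+\eta)$ meets some $B(z_i,1+\eta)$ with $i\ne j$. Thus $\operatorname{dist}(S_i,S_j)\le2\eta$.

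Take such a pair, and translate so that its centres are $\pm be$, with $|e|=1$ and $1\le b\le1+\eta$. By (a) there is $p\in M$ with $|p|\le2\eta$. If $y\in B(p,\rho)\setminus\Omega$, then $|y|\le2\rho$ and $|y\pm be|\ge1-\eta$. Therefore
$$2b\,|y\cdot e|\le|y|^2+b^2-(1-\eta)^2\le8\rho^2 .$$
Hence $|B(p,\rho)\setminus\Omega|\le C\rho^{n+2}$. If (1) holds, then either $\kappa\le\rho$ or $\kappa|B|\rho^{n+1}\le C\rho^{n+2}$. In both cases $\kappa\le C\rho$. ∎

## 5. The graph: proof of (d)

For $k=3,4$, define the relatively open sets
$$\Sigma_k=\bigcup_j\big\{x\in S_j:\ |x-z_i|>1+k\rho\ \text{ for all }i\ne j\big\}\subset\partial G,$$
and let $\Sigma=\Sigma_4$. We construct $\psi$ on the larger set $\Sigma_3$.

Fix $x\in\Sigma_3\cap S_j$, and translate so that $z_j=0$. By (a), the radial segment $I=\{tx:|t-1|\le2\eta\}$ starts in $\Omega$ and ends outside $\overline\Omega$. Choose $p\in I\cap M$.

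**Lemma 6.** *On $M\cap B(p,\sigma\rho/2)$ we have $|{\pm\nu}-x|\le C\rho$ with one fixed sign, and $[\nu]_\gamma\le C_\gamma$ for every $\gamma\in(0,1)$.*

*Proof.* Let $\ell(y)=(p-y)\cdot x$. The ball $B(p,2\rho)$ lies in $B(x,3\rho)$, so on it
$$\big|\ell(y)-(1-|y|)\big|\le\big||p|-1\big|+\big(|y|-x\cdot y\big)\le C\rho^2 .$$
This ball also misses $B(z_i,1+\eta)$ for all $i\ne j$. Hence (7) and (a) give
$$|d-\ell_+|\le C\rho^2\ \text{ on }B(p,2\rho),\qquad|\ell|\le C\rho^2\ \text{ on }M\cap B(p,2\rho). \tag{8}$$

The distribution $\Delta\ell_+$ is the area measure of the hyperplane $\{\ell=0\}$, which passes through $p$. By Lemma 2 and (8),
$$\mathcal H^n(M\cap B(p,\rho))\le\int_{\{\ell=0\}}\chi_{p,\rho}+C\rho^{n+1}\le(1+\sigma)\omega_n\rho^n .$$
So (T2) applies. The resulting function $u$ is $C^2$ because $M$ is, and it solves
$$A^{ik}\partial_{ik}u=\pm H\sqrt{1+|\nabla u|^2},\qquad (A^{ik})=\mathrm{Id}-\frac{\nabla u\otimes\nabla u}{1+|\nabla u|^2}.$$

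In the coordinates of (T2), write the unit vector $\nabla\ell=-x$ as $(q,\beta)\in\mathbb R^n\times\mathbb R$, and set
$$w(\xi)=\ell(\xi,u(\xi))=q\cdot\xi+\beta u(\xi).$$
Then $|A^{ik}\partial_{ik}w|\le C$, and $|w|\le C\rho^2$ by (8). We apply (T3) to $\rho^{-2}w(\sigma\rho\,\cdot)$; the bounds on the coefficients come from (T2). This yields
$$|\nabla w|\le C\rho,\qquad[\nabla w]_\gamma\le C_\gamma\rho^{1-\gamma}\le C_\gamma\qquad\text{on }D_{\sigma\rho/2}.$$

The continuous normal field $\beta(-\nabla u,1)=(q,\beta)-(\nabla w,0)$ is therefore within $C\rho$ of $-x$. Since the graph over $D_{\sigma\rho/2}$ is connected, the first claim follows. We also get $|\beta|\ge c$, because $|\nabla u|\le C$. Thus $[\nabla u]_\gamma=|\beta|^{-1}[\nabla w]_\gamma\le C_\gamma$, which gives the second claim. ∎

**Definition of $\psi$.** The segment $I$ has length $4\rho^2$, so it lies in $B(p,\sigma\rho/2)$. By Lemma 6, it meets $M$ transversally, and $\nu\cdot x$ has the same sign at every crossing. But exits from $\Omega$ and entries into $\Omega$ alternate. Hence $p$ is the only crossing.

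Define $\psi(x)$ by $p=(1+\psi(x))x$. Then $|\psi|\le\eta$ by (a). By uniqueness of the crossing and the implicit function theorem, $\psi\in C^2(\Sigma_3)$. The normal to this radial graph is parallel to $(1+\psi)x-\nabla\psi$, so
$$\nabla\psi(x)=(1+\psi(x))\Big(x-\frac{\nu(p)}{\nu(p)\cdot x}\Big). \tag{9}$$
By Lemma 6, $|\nu(p)\cdot x|\ge1/2$ and $|\nabla\psi|\le C\rho$ on $\Sigma_3$.

**The Hölder bound.** Let $x,x'\in\Sigma$. If $|x-x'|\ge\sigma\rho/4$, then
$$|\nabla\psi(x)-\nabla\psi(x')|\le C\rho\le C|x-x'|^\gamma .$$
Otherwise $x$ and $x'$ lie on the same sphere, and the short arc between them lies in $\Sigma_3$. By the gradient bound, the corresponding points of $M$ satisfy $|p-p'|\le2|x-x'|<\sigma\rho/2$. Lemma 6 and (9) then give $|\nabla\psi(x)-\nabla\psi(x')|\le C_\gamma|x-x'|^\gamma$. Thus $\|\psi\|_{C^{1,\gamma}(\Sigma)}\le C_\gamma$.

**The caps.** The set $\partial G\setminus\Sigma$ is the union of the caps $S_j\cap\overline{B(z_i,1+4\rho)}$, $i\ne j$. A nonempty cap requires $B(z_i,1)\subset B(z_j,4)$, so there are at most $4^{n+1}m$ of them.

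To estimate their size, let $z_j=0$ and $z_i=te$, with $|e|=1$ and $t\ge2$. A point $x$ of the cap satisfies
$$(1+4\rho)^2\ge|x-te|^2=(t-1)^2+t|x-e|^2\ge1+2|x-e|^2 .$$
So the cap has diameter at most $C\rho^{1/2}=C\eta^{1/4}$. Its area is at most $C\rho^{n/2}\le C\rho$, since $n\ge2$.

**The remaining area.** Points of $\Sigma$ on different spheres are more than $4\rho>2\eta$ apart. Hence $\mathrm{Id}+\psi\nu_G$ is injective on $\Sigma$. Its Jacobian is at least $(1-\eta)^n$. By (b) and $m\le CP(\Omega)$,
$$\mathcal H^n(M\setminus\Gamma)\le P(\Omega)-(1-\eta)^n\,m\,\big(P(B)-C\rho\big)\le C\rho\,P(\Omega).$$
This proves (d), and completes the proofs of Theorems B and A. ∎
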